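\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\1}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{The free energy density of the Ising chain with dependent centered external field at large interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an i.i.d.\ centered field of variance $\vartheta^2$, the free energy density of the random field Ising chain satisfies $F(J)\sim\vartheta^2/(2J)$ as $J\to\infty$. We remove the independence assumption. With $\vartheta^2$ the asymptotic variance and only two moments, the formula holds for martingale differences, for associated fields, and under each of the conditions of Dedecker--Rio, Maxwell--Woodroofe, Hannan and Kipnis--Varadhan. It does not follow from the invariance principle, even for bounded fields. For fields with a scaling limit of any Hurst index $H\in(0,1)$, we give a necessary and sufficient condition for the corresponding asymptotics, of order $J^{1-1/H}$, and an optimal sufficient condition on the tails of the partial sums. For an arbitrary ergodic centered field, we determine $F$ up to logarithmic corrections.
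\\[.3cm]\textbf{AMS subject classifications (2010 MSC):} 60K37, 82B44, 60G10, 60F17
\\[.3cm]\textbf{Keywords:} random field Ising chain, correlated disorder, martingale approximation, truncated variation
\end{abstract}

\section{Introduction}

By a \emph{field} we mean a stationary sequence $h=(h_n)_{n\in\bbZ}$ of integrable real random variables. A \emph{disorder} is a field which is ergodic and centered. We write $S_n:=h_1+\dots+h_n$ and $S_0:=0$. For $\sigma\in\{-1,1\}^N$, let $w(\sigma):=\#\{n<N:\sigma_n\ne\sigma_{n+1}\}$ be the number of spin flips. The partition function of the Random Field Ising Chain with interaction $J\ge0$ is
\[
Z_{N,h}(J):=\sum_{\sigma\in\{-1,1\}^N}\exp\Big(\sum_{n=1}^N\sigma_nh_n-2Jw(\sigma)\Big).
\]
For a disorder $h$, Kingman's theorem shows that $\frac1N\log Z_{N,h}(J)$ converges almost surely and in $L^1$ to a number $F_h(J)$, the free energy density. Imposing boundary conditions does not change this limit.

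Collin \cite{C24} proved that
\begin{equation}\label{eq:aim}
\lim_{J\to\infty}2J\,F_h(J)=\vartheta^2,\qquad\text{where }\ \vartheta^2:=\lim_{n\to\infty}\frac{\bbE[S_n^2]}{n},
\end{equation}
for i.i.d.\ disorder with a moment of order $p>\frac{3+\sqrt5}2$, and later for i.i.d.\ disorder with finite variance \cite{C25}. Our aim is to find out for which dependent disorders \eqref{eq:aim} is true, and what replaces it when the correlations have long range.

\begin{theo}[Martingale differences]\label{th:mart}
Let $h$ be a disorder with $\bbE[h_1\,|\,h_0,h_{-1},\dots]=0$. Then \eqref{eq:aim} holds, with $\vartheta^2=\bbE[h_1^2]\in[0,\infty]$. If $h_1\in L^p$ with $p>2$, there is a constant $C$ such that, for $J\ge2$,
\[
-\frac{C}{J^{2-\frac1{p-1}}}\le F_h(J)-\frac{\vartheta^2}{2J}\le\frac{C\log J}{J^2}.
\]
If $|h_1|$ has an exponential moment, then $F_h(J)=\frac{\vartheta^2}{2J}+O(J^{-2}\log J)$.
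\end{theo}

These error terms are smaller than those of \cite[Theorems 2 and 3]{C24}.

In the next statement, $h_n=h_0\circ T^n$ with $T$ invertible and measure preserving, $\calF_n=T^{-n}\calF_0$ is an increasing family of $\sigma$-fields, and $\calP_i:=\bbE[\,\cdot\,|\calF_i]-\bbE[\,\cdot\,|\calF_{i-1}]$. A field is \emph{positively associated} if any two non-decreasing square integrable functions of finitely many coordinates have non-negative covariance. It is \emph{negatively associated} if this covariance is non-positive whenever the two functions involve disjoint sets of coordinates.

\begin{theo}[Weakly dependent disorder]\label{th:weak}
Let $h$ be a disorder with $h_0\in L^2$. Then \eqref{eq:aim} holds under each of the following conditions.
\begin{itemize}
\item[(a)] $h_0$ is $\calF_0$-measurable and $(h_0\,\bbE[S_n|\calF_0])_{n\ge1}$ is uniformly integrable.
\item[(b)] $h_0$ is $\calF_0$-measurable and $\sum_{j\ge0}2^{-j/2}\|\bbE[S_{2^j}|\calF_0]\|_2<\infty$.
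\item[(c)] $h_0=\sum_{i\in\bbZ}\calP_ih_0$ and $\sum_{i\in\bbZ}\|\calP_ih_0\|_2<\infty$.
\item[(d)] $h_n=f(\xi_n)$ for a stationary reversible Markov chain $\xi$, and $\bbE[S_n^2]=O(n)$.
\item[(e)] $h$ is positively or negatively associated. Here $\vartheta^2=\infty$ is allowed.
\end{itemize}
\end{theo}

These are classical hypotheses for the central limit theorem. Condition (a) is a weakening of that of Dedecker and Rio \cite{DR}, which covers strongly mixing sequences under the optimal condition of \cite{DMR}. Condition (b) is the dyadic form of that of Maxwell and Woodroofe \cite{MW,PU}. Conditions (c), (d) and (e) go back to Hannan \cite{Ha}, Kipnis and Varadhan \cite{KV} and Newman \cite{Ne}.

One may then suspect that \eqref{eq:aim} holds whenever $S$ rescales to Brownian motion. We will see that only one of the two inequalities does. It costs nothing to treat general scaling limits at the same time. For $x\in\bbR^N$ and $\Gamma\ge0$, set
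\[
M^\Gamma(x):=\max_{\sigma\in\{-1,1\}^N}\Big(\sum_{n=1}^N\sigma_nx_n-\Gamma w(\sigma)\Big),\qquad
\Delta^\Gamma(x):=M^\Gamma(x)-\Big|\sum_{n=1}^Nx_n\Big|\ge0,
\]
and $D_L(\Gamma):=\bbE[\Delta^\Gamma(h_1,\dots,h_L)]$. Thus $D_L(\Gamma)$ is the mean energy that a chain of length $L$ gains by allowing spin flips.

Let $H\in(0,1)$. Let $a:[1,\infty)\to(0,\infty)$ be continuous, strictly increasing and regularly varying with index $H$, and let $\ell$ be its inverse function. We assume that, in the sense of finite-dimensional distributions,
\begin{equation}\label{eq:fdd}
\big(S_{nL}/a(L)\big)_{n\ge0}\ \underset{L\to\infty}{\Longrightarrow}\ (X_n)_{n\ge0},\qquad 0<\bbE|X_1|<\infty,
\end{equation}
and we define
\begin{equation}\label{eq:c}
c(X):=\sup_{\gamma>0,\,N\ge1}\frac{\gamma^{\frac1H-1}}N\Big(\bbE\big[M^\gamma\big((X_n-X_{n-1})_{1\le n\le N}\big)\big]-\gamma\Big)\in(0,\infty].
\end{equation}

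\begin{theo}[Disorder with a scaling limit]\label{th:scal}
Let $h$ be a disorder satisfying \eqref{eq:fdd}.
\begin{itemize}
\item[(i)] We always have $\liminf_{J\to\infty}\frac{\ell(2J)}{2J}F_h(J)\ge c(X)$.
\item[(ii)] We have
\begin{equation}\label{eq:aimH}
c(X)<\infty\quad\text{and}\quad F_h(J)\sim c(X)\,\frac{2J}{\ell(2J)}\quad\text{as }J\to\infty
\end{equation}
if and only if $(S_L/a(L))_{L\ge1}$ is uniformly integrable and
\begin{equation}\label{eq:L}
\lim_{\lambda\to\infty}\ \limsup_{L\to\infty}\ \lambda^{\frac1H-1}\,\frac{D_L(\lambda a(L))}{a(L)}=0.
\end{equation}
\item[(iii)] Let $\beta\in(0,H]$ be such that $a(k)/a(n)\le C(k/n)^\beta$ for some $C$ and all $1\le k\le n$. Then \eqref{eq:aimH} holds as soon as
\begin{equation}\label{eq:tail}
\int_0^\infty\ \sup_{n\ge1}\bbP\big[|S_n|>x\,a(n)\big]^{\beta}\dd x<\infty.
\end{equation}
\end{itemize}
If $a(n)=\sqrt n$ and $X$ is a Brownian motion of variance $\vartheta^2$, then $c(X)=\vartheta^2$.
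\end{theo}

In (iii), one can take $\beta=H$ if $a(n)=n^H$, and any $\beta<H$ in general, by Potter's bounds. So it is enough that $S_n/a(n)$ be bounded in $L^p$ for some $p>1/H$. For $H>\frac12$, a variance bound suffices.

In particular, \eqref{eq:aimH} holds for every Gaussian disorder such that $\bbE[S_n^2]$ is regularly varying with index $2H$, with $a(n)^2\sim\bbE[S_n^2]$ and $X$ a fractional Brownian motion. For example, if the covariances of a Gaussian disorder are equivalent to a positive multiple of $n^{-\alpha}$, $0<\alpha<1$, then $J^{\alpha/(2-\alpha)}F_h(J)$ has a finite positive limit.

\begin{theo}[Optimality]\label{th:opt}
Let $H\in(0,1)$, let $\Lambda:[0,\infty)\to(0,1]$ be non-increasing with $\int_0^\infty\Lambda(x)^H\dd x=\infty$, and let $\omega_n\uparrow\infty$. There exist a stationary, irreducible, aperiodic Markov chain $\xi$ on a countable set and a centered function $f$, with $|f|\le1$, such that $R_n:=f(\xi_1)+\dots+f(\xi_n)$ has the following properties.
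\begin{itemize}
\item[(i)] $\bbP[|R_n|>xn^H]\le\Lambda(x)$ for all $n\ge1$ and $x\ge0$, and $\|R_n\|_{1/H}=o(n^H)$.
\item[(ii)] Almost surely, $|R_n|\le\omega_n$ for all large $n$.
\item[(iii)] For every disorder $h$ independent of $\xi$,
\[
\limsup_{J\to\infty}J^{\frac1H-1}F_{h+f(\xi)}(J)=\infty.
\]
\end{itemize}
\end{theo}

Take $H=\frac12$ and let $h$ consist of independent fair signs. Then $h+f(\xi)$ is a bounded mixing disorder with asymptotic variance $1$. Its partial sums eventually stay within $\omega_n$ of a simple random walk, so they satisfy Donsker's theorem if $\omega_n=o(\sqrt n)$. Yet \eqref{eq:aim} fails. Taking for $h$ a fractional Gaussian noise shows that, for every $H$, condition \eqref{eq:tail} with $a(n)=n^H$ and $\beta=H$ is optimal.

Our last theorem has no hypothesis on the disorder. It compares $F_h$ with the best energy density that a single domain length can provide,
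\[
\Phi_h(\Gamma):=\sup_{n\ge1}\frac1n\,\bbE\big[(|S_n|-\Gamma)_+\big].
\]

\begin{theo}[Arbitrary disorder]\label{th:all}
For every disorder $h$, every $J>0$ and every integer $m\ge1$,
\begin{equation}\label{eq:all}
\Phi_h(2J)\le F_h(J)\le(m+1)\,\Phi_h\Big(\frac J{2m}\Big)+2^{-m}J+e^{-J}.
\end{equation}
Consequently, $\frac{\log F_h(J)}{\log J}$ and $\frac{\log\Phi_h(J)}{\log J}$ have the same upper limit and the same lower limit as $J\to\infty$. If $\bbE[S_n^2]=O(n)$, then $F_h(J)=O((\log J)^2/J)$, and this bound cannot be improved, even among bounded disorders.
\end{theo}

The asymptotics of $F_h$ determine those of the density of spin flips. Let $E_{N,h,J}$ denote expectation under the Gibbs measure associated with $Z_{N,h}(J)$.

\begin{cor}
Almost surely, for all $J>0$, the limit points of $E_{N,h,J}[w(\sigma)/N]$ as $N\to\infty$ lie between $-\frac12F_h'(J+)$ and $-\frac12F_h'(J-)$. As $J\to\infty$, both bounds are equivalent to $\frac{\vartheta^2}{4J^2}$ if \eqref{eq:aim} holds with $0<\vartheta<\infty$, and to $(\frac1H-1)\frac{c(X)}{\ell(2J)}$ if \eqref{eq:aimH} holds.
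\end{cor}

\begin{proof}
The function $\frac1N\log Z_{N,h}$ is convex, with derivative $-2E_{N,h,J}[w(\sigma)/N]$. This gives the first claim. By convexity again, for $\eps\in(0,1)$,
\[
\frac{F_h(J)-F_h(J+\eps J)}{\eps J}\le-F_h'(J+)\le-F_h'(J-)\le\frac{F_h(J-\eps J)-F_h(J)}{\eps J}.
\]
Divide by $F_h(J)/J$, let $J\to\infty$ using the regular variation of $F_h$, and then let $\eps\to0$.
\end{proof}

We now place these results in the literature. As far as we know, the earlier rigorous work on \eqref{eq:aim} concerns i.i.d.\ disorder. Besides \cite{C24,C25}, it includes \cite{GG,CGGH}, where $F_h(J)=\vartheta^2/(2J+\kappa)$ is proved up to a small remainder under regularity and moment assumptions (see \cite{C25} for the value of $\kappa$), and \cite{DSS}, which treats more general matrix products. In that setting these expansions are finer than ours. We do not obtain a second order term for dependent disorder, and we do not claim that the error terms of Theorem~\ref{th:mart} are optimal. The closest result allowing dependence is that of Kotowski and Vir\'ag \cite{KoV}. They establish Dyson's singularity for the spectral measure of a random hopping operator under a decay of correlations, by counting the crossings of a walk. The length $\ell(2J)$ is the one predicted by the Imry--Ma argument \cite{IM}; for correlated fields this prediction is discussed and tested numerically in \cite{PAR}.

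Several of our tools have predecessors. The passage through the maximal energy is used in \cite{C25}. Our coarse-graining is a two-sided, zero temperature version of that of \cite{C24}. Up to boundary terms, $M^\Gamma$ is the truncated variation of $S$, whose link with two-sided reflection is known \cite{LM}, and which was estimated by chaining in \cite{BL}. For fractional Brownian motion, $c(X)$ is, up to normalization, the level crossing constant of \cite{DLMP}; we have no closed formula for it when $H\ne\frac12$. Squaring the reflected walk is a standard device for loss rates of queues, see \cite{AAGP}. In Section~\ref{sec:mart} we use Gordin's martingale--coboundary decomposition \cite{Go}, the dyadic induction of \cite{PU} and the forward--backward decomposition of \cite{LZ}. The spikes in the proof of Theorem~\ref{th:opt} are in the spirit of the discontinuous processes of \cite{HK}.

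\section{Comparison with the maximal energy density}

The fields of this section need not be ergodic or centered. When several fields appear together, they are jointly stationary. Concatenating two configurations creates at most one flip. Hence $u_N:=\bbE[M^\Gamma(h_1,\dots,h_N)]$ is subadditive and $u_N-\Gamma$ is superadditive. The \emph{maximal energy density} $G_h(\Gamma):=\lim_Nu_N/N$ therefore exists, and for every $N$
\begin{equation}\label{eq:finite}
\frac{u_N-\Gamma}N\le G_h(\Gamma)\le\frac{u_N}N.
\end{equation}
The function $G_h$ is non-negative and non-increasing, with $G_h(0)=\bbE|h_1|$. It is unchanged by shifting or reversing time, and $G_{th}(|t|\Gamma)=|t|G_h(\Gamma)$. For a field $g$, we call $(\nabla g)_n:=g_n-g_{n-1}$ a \emph{coboundary}.

\begin{lem}\label{lem:basic}
For all fields $h,h',g$ and all $\Gamma,\Gamma'\ge0$,
\begin{equation}\label{eq:sub}
G_{h+h'}(\Gamma+\Gamma')\le G_h(\Gamma)+G_{h'}(\Gamma'),\qquad G_{\nabla g}(\Gamma)\le\bbE[(2|g_0|-\Gamma)_+].
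\end{equation}
If $h$ is a disorder and $0\le K\le2J$, then
\begin{equation}\label{eq:temp}
G_h(2J)\le F_h(J)\le G_h(2J-K)+e^{-K}.
\end{equation}
\end{lem}

\begin{proof}
The first inequality holds because the maximum of a sum is at most the sum of the maxima. The second follows from
\begin{equation}\label{eq:abel}
\sum_{n=1}^N\sigma_n(g_n-g_{n-1})=\sigma_Ng_N-\sigma_1g_0+\sum_{n=1}^{N-1}(\sigma_n-\sigma_{n+1})g_n.
\end{equation}
For \eqref{eq:temp}, note that $e^{M^{2J}}\le Z_{N,h}(J)\le e^{M^{2J-K}}\sum_\sigma e^{-Kw(\sigma)}$, and that the last sum equals $2(1+e^{-K})^{N-1}$.
\end{proof}

\begin{rem}\label{rem:temp}
Take $K=\sqrt{2J}$ in \eqref{eq:temp}. For any regularly varying function $\rho$, we see that $\rho(2J)F_h(J)$ and $\rho(\Gamma)G_h(\Gamma)$ have the same upper limit and the same lower limit at infinity. It is thus enough to prove \eqref{eq:aim} and Theorem~\ref{th:scal} for $G_h(2J)$.
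\end{rem}

\subsection{Coarse-graining}

Let $h^{[L]}_n:=h_{(n-1)L+1}+\dots+h_{nL}$ be the field of block sums.

\begin{lem}\label{lem:cg}
For every field $h$, all $L\ge1$ and all $\Gamma,K\ge0$,
\begin{align}
L\,G_h(\Gamma)&\ge G_{h^{[L]}}(\Gamma)+D_L(3\Gamma),\label{eq:cglow}\\
L\,G_h(\Gamma+K)&\le G_{h^{[L]}}(\Gamma)+D_L(K).\label{eq:cgup}
\end{align}
Moreover, for all $m\ge1$ and $K_0,\dots,K_{m-1}\ge0$,
\begin{equation}\label{eq:chain}
D_{2^m}\Big(2\sum_{k<m}K_k\Big)\le\sum_{k<m}2^{m-k}\,\bbE\big[(|S_{2^k}|-K_k)_+\big].
\end{equation}
\end{lem}

\begin{proof}
Let $x\in\bbR^{NL}$ have blocks $x^{(1)},\dots,x^{(N)}\in\bbR^L$ and block sums $x^{[L]}\in\bbR^N$.

Take a maximizer for $M^\Gamma(x^{[L]})$ and extend it to a configuration which is constant on each block. On each block $b$ with $\Delta^{3\Gamma}(x^{(b)})>0$, replace it by a maximizer for $M^{3\Gamma}(x^{(b)})$. This maximizer has at least one flip, so its energy at cost $\Gamma$ per flip is at least $M^{3\Gamma}(x^{(b)})+2\Gamma$. The replacement creates at most two flips at the ends of the block, and the block previously contributed at most $|x^{[L]}_b|$. Hence
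\[
M^\Gamma(x)\ge M^\Gamma(x^{[L]})+\sum_b\Delta^{3\Gamma}(x^{(b)}),
\]
which gives \eqref{eq:cglow}.

Conversely, let $\sigma\in\{-1,1\}^{NL}$, and let $w_b$ be its number of flips inside block $b$. If $w_b=0$, let $\tau_b$ be the value of $\sigma$ on that block. Otherwise, choose $\tau_b=\pm1$ so that $\tau_bx^{[L]}_b=|x^{[L]}_b|$. In both cases the sum of $\sigma_nx_n$ over the block is at most $\tau_bx_b^{[L]}+\Delta^K(x^{(b)})+Kw_b$. Since $\tau$ is a subsequence of $\sigma$, we have $w(\tau)\le w(\sigma)$. Also $\sum_bw_b\le w(\sigma)$. Therefore
\begin{equation}\label{eq:path}
M^{\Gamma+K}(x)\le M^\Gamma(x^{[L]})+\sum_b\Delta^K(x^{(b)}),
\end{equation}
which gives \eqref{eq:cgup}. Finally, $M^K(y_1,y_2)=\max(|y_1+y_2|,|y_1-y_2|-K)$, so
\begin{equation}\label{eq:pair}
\Delta^K(y_1,y_2)\le(2|y_1|-K)_+.
\end{equation}
Starting from $(h_1,\dots,h_{2^m})$, apply \eqref{eq:path} $m$ times with $L=2$, using $K=2K_k$ at step $k$. Step $k$ involves $2^{m-k-1}$ pairs, and the final maximal energy is $|S_{2^m}|$. Taking expectations gives \eqref{eq:chain}.
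\end{proof}

A non-constant configuration has a flip, so
\begin{equation}\label{eq:crude}
D_L(K)\le\bbE\big[(|h_1|+\dots+|h_L|-K)_+\big].
\end{equation}
With \eqref{eq:cgup}, this gives $\lim_{\Gamma\to\infty}G_h(\Gamma)\le\bbE|S_L|/L$ for every $L$. By the ergodic theorem, $G_h(\Gamma)\to0$ for every disorder $h$.

\subsection{The reflected walk}

Fix $\Gamma>0$ and set $Y_0:=0$. For $n\ge1$, let $Y_n$ be the point of $[-\frac\Gamma2,\frac\Gamma2]$ closest to $Y_{n-1}+h_n$, and let $r_n:=Y_{n-1}+h_n-Y_n$. Then $(|h_n|-\Gamma)_+\le|r_n|\le|h_n|$. If $r_n\ne0$, then $Y_n=\frac\Gamma2\operatorname{sign}(r_n)$.

\begin{lem}\label{lem:refl}
We have $G_h(\Gamma)=\lim_N\frac1N\sum_{n=1}^N\bbE|r_n|$ and
\begin{equation}\label{eq:energy}
\Gamma\sum_{n=1}^N|r_n|+Y_N^2=\sum_{n=1}^N(h_n^2-r_n^2)+2\sum_{n=1}^NY_{n-1}h_n.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:abel},
\[
\sum_{n=1}^N\sigma_nh_n-\Gamma w(\sigma)=\sum_{n=1}^N\sigma_nr_n+\sigma_NY_N+\sum_{n<N:\,\sigma_n\ne\sigma_{n+1}}(2\sigma_nY_n-\Gamma).
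\]
This is at most $\sum_n|r_n|+\frac\Gamma2$. Now choose $\sigma_n=\operatorname{sign}(r_n)$ if $r_n\ne0$ and $\sigma_n=\sigma_{n+1}$ otherwise, with the convention $\sigma_{N+1}=1$. The last sum then vanishes, and the expression is at least $\sum_n|r_n|-\frac\Gamma2$. This proves the first claim. For the second, expand $(Y_{n-1}+h_n)^2=(Y_n+r_n)^2$, use $2Y_nr_n=\Gamma|r_n|$, and sum over $n$.
\end{proof}

\subsection{Proof of Theorem \ref{th:all}}

Lemma~\ref{lem:refl} gives $G_h(\Gamma)\ge\bbE[(|h_1|-\Gamma)_+]$. Applying this to $h^{[L]}$ and using \eqref{eq:cglow}, we get
\begin{equation}\label{eq:IM}
L\,G_h(\Gamma)\ge\bbE[(|S_L|-\Gamma)_+].
\end{equation}
With \eqref{eq:temp}, this is the lower bound in \eqref{eq:all}. For the upper bound, let $K=J/(2m)$. By \eqref{eq:cgup} and \eqref{eq:chain},
\[
G_h(J)\le2^{-m}\big(\bbE|S_{2^m}|+D_{2^m}(2mK)\big)\le2^{-m}K+\Phi_h(K)+m\,\Phi_h(K),
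\]
and $F_h(J)\le G_h(J)+e^{-J}$ by \eqref{eq:temp}.

The statement on exponents follows by taking $m=\lceil A\log_2J\rceil$ with $A$ arbitrarily large. If $\bbE[S_n^2]\le Cn$, then $\Phi_h(K)\le C/(4K)$, since $(x-K)_+\le x^2/(4K)$. The choice $A=2$ then gives $F_h(J)=O((\log J)^2/J)$. The sharpness of this bound is proved in Remark~\ref{rem:log}.\qed

\section{Martingale approximation of the disorder}\label{sec:mart}

\subsection{Proof of Theorem \ref{th:mart}}

\begin{lem}\label{lem:mart}
Let $h$ be a field of martingale differences, not necessarily ergodic. For all $\Gamma,K>0$,
\[
\frac{\bbE[|h_1|\min(|h_1|,K)]}{\Gamma+K}\le G_h(\Gamma)\le\frac{\bbE[h_1^2]}\Gamma.
\]
In particular, $\Gamma G_h(\Gamma)\to\bbE[h_1^2]$ as $\Gamma\to\infty$.
\end{lem}

\begin{proof}
In \eqref{eq:energy}, the last sum is centered and $Y_N^2\le\Gamma^2/4$. Since $|r_n|\le|h_n|$, we have
\[
h_n^2\ge h_n^2-r_n^2\ge(|h_n|-|r_n|)\min(|h_n|,K)\ge|h_n|\min(|h_n|,K)-K|r_n|.
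\]
Take expectations, divide by $N$ and let $N\to\infty$. For the last claim, let $\Gamma\to\infty$ and then $K\to\infty$.
\end{proof}

By Remark~\ref{rem:temp}, \eqref{eq:aim} follows. Suppose now that $\vartheta<\infty$, and set $\Gamma=2J$. Taking $K=2\log\Gamma$ in \eqref{eq:temp} gives $F_h(J)\le\vartheta^2/(\Gamma-2\log\Gamma)+\Gamma^{-2}$, which is the upper bound. In the other direction, for every $K>0$,
\[
F_h(J)\ge\frac{\vartheta^2}\Gamma-\frac{\vartheta^2K}{\Gamma^2}-\frac{\bbE[h_1^2\1{|h_1|>K}]}\Gamma.
\]
Take $K=\Gamma^{1/(p-1)}$ if $h_1\in L^p$, and $K$ a large multiple of $\log\Gamma$ if $|h_1|$ has an exponential moment.\qed

\subsection{Proof of Theorem \ref{th:weak} under (a) or (e)}

In these two cases we estimate the last sum in \eqref{eq:energy} directly. Recall that $G_h(\Gamma)\to0$.

\medskip\noindent\emph{Case (a).} Since $Y_{n-1}=\sum_{k<n}(h_k-r_k)$, we have $\sum_nY_{n-1}h_n=\sum_k(h_k-r_k)(S_N-S_k)$. As $r_k$ is $\calF_k$-measurable, \eqref{eq:energy} yields
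\begin{equation}\label{eq:DR}
\Gamma\sum_{k=1}^N\bbE|r_k|+\bbE[Y_N^2]=\bbE[S_N^2]-\sum_{k=1}^N\bbE\Big[r_k^2+2r_k\,\bbE[S_N-S_k|\calF_k]\Big].
\end{equation}
The variables $U_{k,N}:=h_k^2+2\big|h_k\bbE[S_N-S_k|\calF_k]\big|$ are uniformly integrable. Let $\theta_k:=|r_k|/|h_k|\in[0,1]$, with $\theta_k=0$ if $h_k=0$. For any $A,\eta>0$, the $k$-th integrand in the last sum of \eqref{eq:DR} is bounded in absolute value by
\[
\theta_kU_{k,N}\le U_{k,N}\1{U_{k,N}>A}+A\1{0<|h_k|\le\eta}+\frac A\eta|r_k|.
\]
Hence
\begin{multline*}
\limsup_{N\to\infty}\Big|\Gamma G_h(\Gamma)-\frac{\bbE[S_N^2]}N\Big|\\
\le\sup_{k,N}\bbE[U_{k,N}\1{U_{k,N}>A}]+A\,\bbP[0<|h_0|\le\eta]+\frac A\eta G_h(\Gamma).
\end{multline*}
The right-hand side tends to $0$ if we let $\Gamma\to\infty$, then $\eta\to0$, then $A\to\infty$. So $\bbE[S_N^2]/N$ and $\Gamma G_h(\Gamma)$ converge to the same finite limit.

\medskip\noindent\emph{Case (e).} The covariances $\varrho_k:=\bbE[h_0h_k]$, $k\ge1$, all have the same sign. Thus $\vartheta^2=\varrho_0+2\sum_{k\ge1}\varrho_k$ exists in $[0,\infty]$. By induction, $Y_j$ is non-decreasing and $1$-Lipschitz in each of $h_1,\dots,h_j$. So both $Y_j$ and $S_j-Y_j$ are non-decreasing in these variables. By association, for $j<n$, the number $\bbE[Y_jh_n]$ lies between $0$ and $\bbE[S_jh_n]$. For $n>m$, write
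\[
\bbE[Y_{n-1}h_n]=\sum_{k=1}^m\varrho_k+\bbE[Y_{n-1-m}h_n]-\sum_{k=1}^m\bbE[r_{n-k}h_n].
\]
The middle term lies between $0$ and $\sum_{k>m}\varrho_k$. Next, for every $K>0$,
\[
\eps_\Gamma^2:=\limsup_N\frac1N\sum_{n\le N}\bbE[r_n^2]\le KG_h(\Gamma)+\bbE[h_0^2\1{|h_0|>K}],
\]
so $\eps_\Gamma\to0$ as $\Gamma\to\infty$. By \eqref{eq:energy} and the Cauchy--Schwarz inequality, the number $\Gamma G_h(\Gamma)-\varrho_0-2\sum_{k=1}^m\varrho_k$ is within $\eps_\Gamma^2+2m\eps_\Gamma\sqrt{\varrho_0}$ of the interval with endpoints $0$ and $2\sum_{k>m}\varrho_k$. Let $\Gamma\to\infty$ and then $m\to\infty$.\qed

\subsection{Proof of Theorem \ref{th:weak} under (b), (c) or (d)}

For a field $h$, let $v^-(h)$, $v^+(h)$ and $\|h\|_*$ be respectively the lower limit at infinity, the upper limit at infinity and the supremum of $\sqrt{\Gamma G_h(\Gamma)}$. We have to show that $v^\pm(h)=\vartheta$.

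\begin{lem}\label{lem:norm}
\begin{itemize}
\item[(1)] $\|\cdot\|_*$ is a seminorm with values in $[0,\infty]$, lower semicontinuous for the $L^1$ convergence of $h_0$. Moreover $v^\pm(h+h')\le v^\pm(h)+v^+(h')$.
\item[(2)] If $d$ is a field of martingale differences, then $v^\pm(d)=\|d\|_*=\|d_0\|_2$.
\item[(3)] If $g_0\in L^2$, then $\|\nabla g\|_*\le\|g_0\|_2$ and $v^+(\nabla g)=0$.
\item[(4)] If $h_0\in L^2$, then $v^\pm(h^{[L]})=\sqrt L\,v^\pm(h)$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{eq:sub}, $G_{h+h'}(\Gamma)\le G_h(t\Gamma)+G_{h'}((1-t)\Gamma)$ for $t\in(0,1)$. The triangle inequalities follow from $\inf_t\big(\frac{x^2}t+\frac{y^2}{1-t}\big)=(x+y)^2$ for $x,y\ge0$. The semicontinuity follows from $|G_h(\Gamma)-G_{h'}(\Gamma)|\le\bbE|h_0-h'_0|$. Item (2) is Lemma~\ref{lem:mart}. Item (3) follows from \eqref{eq:sub} and
\begin{equation}\label{eq:sq}
\Gamma\,(2|x|-\Gamma)_+\le x^2\1{2|x|>\Gamma}.
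\end{equation}
For (4), Lemma~\ref{lem:cg} gives $G_{h^{[L]}}(\Gamma)\le LG_h(\Gamma)\le G_{h^{[L]}}((1-\eps)\Gamma)+D_L(\eps\Gamma)$ for $\eps\in(0,1)$. By \eqref{eq:crude} and \eqref{eq:sq}, $\Gamma D_L(\eps\Gamma)\to0$ as $\Gamma\to\infty$.
\end{proof}

\noindent\emph{Case (b).} It is known that the limit $\vartheta^2$ in \eqref{eq:aim} exists and is finite under (b) \cite{MW,PU}. Set
\[
u^{(j)}_n:=\bbE\big[h^{[2^j]}_n\,\big|\,\calF_{(n-1)2^j}\big],\qquad\delta_j:=2^{-j/2}\|u_1^{(j)}\|_2,\qquad\Sigma_m:=\sum_{j\ge m}\delta_j<\infty.
\]
The field $h^{[2^m]}-u^{(m)}$ consists of martingale differences. By Lemma~\ref{lem:norm},
\begin{equation}\label{eq:MW}
\Big|v^\pm(h)-2^{-m/2}\|S_{2^m}\|_2\Big|\le\delta_m+2^{-m/2}\|u^{(m)}\|_*.
\end{equation}
To bound the last term, note that $u^{(j)}_{2n-1}+u^{(j)}_{2n}=u^{(j+1)}_n+d_n$, where
\[
d_n:=u^{(j)}_{2n}-\bbE\big[u^{(j)}_{2n}\,\big|\,\calF_{(n-1)2^{j+1}}\big].
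\]
The $d_n$ are martingale differences with $\bbE[d_n^2]\le2^j\delta_j^2$. Apply \eqref{eq:cgup} with $L=2$, bounding $D_2(K)$ by \eqref{eq:pair} and \eqref{eq:sq}. Then apply \eqref{eq:sub} and Lemma~\ref{lem:mart}. For $K>0$, this gives
\[
2\,G_{u^{(j)}}(\Gamma+2K)\le G_{u^{(j+1)}+d}(\Gamma+K)+\frac{2^j\delta_j^2}K\le G_{u^{(j+1)}}(\Gamma)+\frac{2^{j+1}\delta_j^2}K.
\]
In terms of $g_j:=2^{-j}G_{u^{(j)}}$, this reads $g_j(\Gamma+2K)\le g_{j+1}(\Gamma)+\delta_j^2/K$. Moreover $g_j\le2^{-j/2}\delta_j\to0$. We iterate from $j=m$, taking $K=\Gamma\delta_j/(2\Sigma_m)$ at step $j$, and stopping if some $\delta_j$ vanishes. We obtain $g_m(\Gamma)\le2\Sigma_m^2/\Gamma$. So the right-hand side of \eqref{eq:MW} is at most $(1+\sqrt2)\Sigma_m$, which tends to $0$.

\medskip\noindent\emph{Case (c).} For each $i$, the field $(\calP_{n-i}h_n)_n$ consists of martingale differences for the filtration $(\calF_{n-i})_n$. It is a shift of $(\calP_nh_{n+i})_n$, so the two differ by an $L^2$ coboundary. The variables $d^{(k)}_n:=\sum_{|i|\le k}\calP_nh_{n+i}$ are martingale differences for $(\calF_n)$. Since $h_n=\sum_i\calP_{n-i}h_n$, Lemma~\ref{lem:norm} gives
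\[
\big|v^\pm(h)-\|d_0^{(k)}\|_2\big|\le\sum_{|i|>k}\|\calP_ih_0\|_2.
\]
By orthogonality of martingale differences, the same inequality holds with $v^\pm(h)$ replaced by the upper or the lower limit of $\|S_n\|_2/\sqrt n$. Let $k\to\infty$.

\medskip\noindent\emph{Case (d).} Let $\Pi$ be the transition operator, which is self-adjoint, and let $\nu_f$ be the spectral measure of $f$. The condition $\bbE[S_n^2]=O(n)$ means that $\nu_f$ has no atom at $1$ and that $\vartheta(f)^2:=\int\frac{1+t}{1-t}\,\nu_f(\mathrm dt)$ is finite. In that case $\vartheta=\vartheta(f)$, see \cite{KV}.

Suppose first that $f=u-\Pi u$ with $u\in L^2$. Set
\[
d_n:=u(\xi_n)-\Pi u(\xi_{n-1}),\qquad d_n^*:=u(\xi_{n-1})-\Pi u(\xi_n).
\]
Both $d$ and the time reversal of $d^*$ consist of martingale differences, of variance $\|u\|_2^2-\|\Pi u\|_2^2=\vartheta(f)^2$. We have
\[
f(\xi_{n-1})=d_n-(\nabla u(\xi))_n,\qquad2f(\xi_n)=d_n+d_n^*+(\nabla f(\xi))_n.
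\]
By Lemma~\ref{lem:norm}, the first identity gives $v^\pm(f(\xi))=\vartheta(f)$, and the second gives $\|f(\xi)\|_*\le\vartheta(f)+\frac12\|f\|_2$.

In general, the functions $f_k:=\mathbf 1_{[-1,1-1/k]}(\Pi)f$ have the above form and converge to $f$ in $L^2$. Apply the last bound to $f_j-f_k$ and let $j\to\infty$. By semicontinuity,
\[
\|(f-f_k)(\xi)\|_*\le\vartheta(f-f_k)+\tfrac12\|f-f_k\|_2\underset{k\to\infty}{\longrightarrow}0.
\]
Hence $v^\pm(f(\xi))=\lim_k\vartheta(f_k)=\vartheta(f)$.\qed

\section{Disorder with a scaling limit}

\subsection{Proof of Theorem \ref{th:scal}}

The increments $x_n:=X_n-X_{n-1}$ form a field $x$. Set
\[
\Psi(\Gamma):=\frac{\ell(\Gamma)}\Gamma\,G_h(\Gamma),\qquad\psi(\gamma):=\gamma^{\frac1H-1}G_x(\gamma).
\]
By \eqref{eq:finite} and \eqref{eq:c}, $c(X)=\sup\psi$. By Remark~\ref{rem:temp}, it is enough to study $\Psi$. We use two observations.

First, $\ell$ is regularly varying with index $1/H$. Hence
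\begin{equation}\label{eq:Psi}
\Psi(\Gamma)=(1+o(1))\,\gamma^{\frac1H-1}\,\frac{L\,G_h(\Gamma)}{a(L)}\qquad\text{if }L\to\infty\text{ and }\frac\Gamma{a(L)}\to\gamma>0.
\end{equation}
Since $G_h$ is monotone and $a(L+1)\sim a(L)$, the upper and lower limits of $\Psi$ can be computed along the sequence $\Gamma=\gamma a(L)$, for any fixed $\gamma>0$.

Second, $M^\gamma$ is continuous and $0\le M^\gamma(y)\le\sum_n|y_n|$. Apply \eqref{eq:finite} to the field $h^{[L]}/a(L)$, let $L\to\infty$ using \eqref{eq:fdd} and Fatou's lemma, and then let $N\to\infty$. This gives
\begin{equation}\label{eq:lsc}
\liminf_{L\to\infty}\frac{G_{h^{[L]}}(\gamma a(L))}{a(L)}\ge G_x(\gamma).
\end{equation}
If $(S_L/a(L))_L$ is uniformly integrable, the expectations in \eqref{eq:finite} converge, so the ratio in \eqref{eq:lsc} converges to $G_x(\gamma)$.

\medskip\noindent\emph{Proof of (i).} By \eqref{eq:cglow}, \eqref{eq:Psi} and \eqref{eq:lsc}, $\liminf\Psi\ge\psi(\gamma)$ for every $\gamma>0$. This proves (i).

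This argument does not use ergodicity. By \eqref{eq:fdd}, $(X_{nL})_n$ has the law of $(L^HX_n)_n$. So the argument also applies to the field $x$ itself, with $a(L)=L^H$, in which case $\Psi=\psi$. We deduce that
\begin{equation}\label{eq:psilim}
\lim_{\gamma\to\infty}\psi(\gamma)=c(X).
\end{equation}
Together with Lemma~\ref{lem:mart}, this gives $c(X)=\vartheta^2$ in the Brownian case.

\medskip\noindent\emph{Proof of (ii).} Assume that $\Psi\to c(X)<\infty$. Keeping the second term in \eqref{eq:cglow}, we get
\[
c(X)\ge\psi(\gamma)+\gamma^{\frac1H-1}\limsup_{L\to\infty}\frac{D_L(3\gamma a(L))}{a(L)}.
\]
Letting $\gamma\to\infty$ and using \eqref{eq:psilim} gives \eqref{eq:L}. By \eqref{eq:IM} and \eqref{eq:Psi},
\[
\limsup_{L\to\infty}\bbE\big[(|S_L|/a(L)-\gamma)_+\big]\le c(X)\gamma^{1-\frac1H}.
\]
This tends to $0$ as $\gamma\to\infty$, whence the uniform integrability.

Conversely, assume uniform integrability and \eqref{eq:L}. We will only use \eqref{eq:L} with $L$ restricted to powers of $2$. Fix $\eps\in(0,\frac12)$ and $\lambda>0$. Let $\Gamma\to\infty$ along a sequence realizing $\limsup\Psi$, and let $L$ be the largest power of $2$ with $\lambda a(L)\le\Gamma$. Since $a(2L)/a(L)\to2^H<2$, we may assume that $\Gamma/a(L)\to\gamma\in[\lambda,2\lambda]$. With $K:=\eps\lambda a(L)$, we eventually have $\Gamma-K\ge(1-2\eps)\gamma a(L)$. By \eqref{eq:cgup}, \eqref{eq:Psi} and the convergence in \eqref{eq:lsc},
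\[
\limsup\Psi\le(1-2\eps)^{1-\frac1H}\,\psi((1-2\eps)\gamma)+(2\lambda)^{\frac1H-1}\limsup_{L=2^m\to\infty}\frac{D_L(\eps\lambda a(L))}{a(L)}.
\]
The right-hand side is finite for large $\lambda$, so $c(X)<\infty$ by (i). Now bound $\psi$ by $c(X)$, let $\lambda\to\infty$, and then let $\eps\to0$. We get $\limsup\Psi\le c(X)$.

\medskip\noindent\emph{Proof of (iii).} Let $\Lambda(y):=\sup_n\bbP[|S_n|>y\,a(n)]$. Since $\int_0^\infty\Lambda\le\int_0^\infty\Lambda^\beta<\infty$, uniform integrability holds. Let $Q(u):=\inf\{y\ge0:\Lambda(y)\le u\}$. By Fubini's theorem,
\begin{equation}\label{eq:quant}
\int_0^1u^{\beta-1}Q(u)\dd u=\frac1\beta\int_0^\infty\Lambda(y)^\beta\dd y.
\end{equation}
So $I(\eta):=\int_0^\eta u^{\beta-1}Q(u)\dd u$ tends to $0$ as $\eta\to0$. We also have
\[
\bbE\big[(|S_n|/a(n)-Q(u))_+\big]\le\int_0^\infty\min(\Lambda(y),u)\dd y=\int_0^uQ(t)\dd t.
\]
Let $L=2^m$ and $\eta\in(0,1)$. We apply \eqref{eq:chain} with $K_k:=a(2^k)\,Q(\eta2^{k-m})$. Since $Q$ is non-increasing,
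\[
2\sum_{k<m}K_k\le2C\,a(L)\sum_{j\ge1}2^{-j\beta}Q(\eta2^{-j})\le C'a(L)\,\eta^{-\beta}I(\eta),
\]
where $C'$ depends only on $C$ and $\beta$. The right-hand side of \eqref{eq:chain} is at most
\begin{align*}
C\,a(L)\sum_{j\ge1}2^{j(1-\beta)}\int_0^{\eta2^{-j}}Q(u)\dd u
&\le C'a(L)\int_0^\eta\Big(\frac\eta u\Big)^{1-\beta}Q(u)\dd u\\
&=C'a(L)\,\eta^{1-\beta}I(\eta).
\end{align*}
Take $\eta=\lambda^{-1/\beta}$, with $\lambda>1$ so large that $C'I(\eta)\le1$. Since $D_L$ is non-increasing and $\beta\le H$,
\[
\lambda^{\frac1H-1}\frac{D_L(\lambda a(L))}{a(L)}\le C'\lambda^{\frac1H-\frac1\beta}I(\eta)\le C'I(\lambda^{-1/\beta}).
\]
This proves \eqref{eq:L} along powers of $2$, which is all that the proof of (ii) required.\qed

\subsection{Proof of Theorem \ref{th:opt}}

The walk $R$ will be zero most of the time, up to an additive constant. On rare occasions it runs through a long periodic sequence of sharp spikes. Each spike is a sum of tents of dyadic widths.

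\medskip\noindent\emph{The parameters.} Let $Q(u):=\inf\{y\ge0:\Lambda(y)\le u\}\in[0,\infty]$, and set $q_0:=0$ and $q_j:=\min(Q(2^{-j}),2^{jH})$ for $j\ge1$. This sequence is non-decreasing. By \eqref{eq:quant} with $\beta=H$, we have $\sum_j2^{-jH}q_j=\infty$. Set
\[
\phi(y):=\min(y^H,y^{H-1}),\qquad C_H:=\sup_{y>0}\sum_{j\in\bbZ}\phi(2^jy)\in[1,\infty),\qquad b:=\frac1{2C_H}.
\]
For $k\ge1$, let $\eps_k:=2^{-k-2}$, and make the following choices in order.
\begin{itemize}
\item Choose $m_k$ so that $A_k:=\sum_{j=1}^{m_k}2^{-jH}q_j$ satisfies $\eps_kA_k^{1/H}\ge k$.
\item Choose a multiple $N_k$ of $2^{m_k+1}$ so large that the widths $s_{k,j}:=2^{-j}N_k$ satisfy $\sum_{j=1}^{m_k}q_js_{k,j}^{H-1}\le1$. Set $B_k:=bA_kN_k^H$.
\item Choose a multiple $L_k$ of $N_k$ so large that $\omega_{L_k}\ge B_k$.
\end{itemize}

\noindent\emph{The chain.} The states are $o$ and the pairs $(k,i)$ with $1\le i\le L_k$, which we call states of type $k$. From $o$, the chain jumps to $(k,1)$ with probability $4\eps_k/(3L_k)$, and stays at $o$ with the remaining probability. From $(k,i)$ it moves to $(k,i+1)$, and from $(k,L_k)$ it returns to $o$. This chain is irreducible and aperiodic. Its invariant law is $\pi(o)=\frac34$, $\pi(k,i)=\eps_k/L_k$.

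Let $\langle i\rangle\in\{1,\dots,N_k\}$ be the residue of $i$ modulo $N_k$. For $1\le j\le m_k$, set
\[
t_{k,j}(k,i):=b\,q_j\,s_{k,j}^H\Big(1-\frac{|\langle i\rangle-N_k/2|}{s_{k,j}}\Big)_+,
\]
and $t_{k,j}:=0$ on all states not of type $k$. Let $g:=\sum_{k,j}t_{k,j}$. On states of type $k$, the function $g$ vanishes at $\langle i\rangle=N_k$, and it reaches its maximum $B_k$ at $\langle i\rangle=N_k/2$. The increment $g(\xi_n)-g(\xi_{n-1})$ is determined by $\xi_n$, and we call it $f(\xi_n)$. Thus $R_n=g(\xi_n)-g(\xi_0)$. One step changes $t_{k,j}$ by at most $bq_js_{k,j}^{H-1}$, so $|f|\le1$. The sum of $f$ over the states of each type is zero, so $f$ is centered.

\medskip\noindent\emph{Proof of (i).} The bounds on the height and on the slope of a tent give
\begin{equation}\label{eq:tent}
|t_{k,j}(\xi_n)-t_{k,j}(\xi_0)|\le b\,q_j\,n^H\phi(s_{k,j}/n).
\end{equation}
The left-hand side vanishes unless $\xi_0$ or $\xi_n$ belongs to
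\[
V_{k,j}:=\{(k,i):|\langle i\rangle-N_k/2|<s_{k,j}\}.
\]
These sets decrease with $j$, and $\pi(V_{k,j})\le2^{1-j}\eps_k$. Let $j^*$ be the largest $j$ such that $\xi_0$ or $\xi_n$ lies in some $V_{k,j}$, with $j^*=0$ if there is none. Then $\bbP[j^*\ge j]\le2^{2-j}\sum_k\eps_k=2^{-j}$. At most two types contribute to $R_n$, so \eqref{eq:tent} gives
\[
|R_n|\le2bC_H\,q_{j^*}n^H=q_{j^*}n^H.
\]
Given $x\ge0$, let $j$ be the first index with $q_j>x$. Then $Q(2^{-j})>x$, so $\bbP[|R_n|>xn^H]\le2^{-j}<\Lambda(x)$.

By \eqref{eq:tent}, Minkowski's inequality and $q_j\le2^{jH}$, the contribution of type $k$ to $R_n$ has $L^{1/H}$ norm at most $bC_H(4\eps_k)^Hn^H$. It is also bounded by $B_k$. Dominated convergence in $k$ gives $\|R_n\|_{1/H}=o(n^H)$.

\medskip\noindent\emph{Proof of (ii).} The probability that a state of type $k$ is visited during $[0,L_k]$ is at most $\eps_k+L_k\pi(k,1)=2\eps_k$. By the Borel--Cantelli lemma, almost surely, for all large $k$, type $k$ is visited only at times $n>L_k$. At these times $0\le g(\xi_n)\le B_k\le\omega_n$. On the finitely many remaining types $g$ is bounded, and (ii) follows.

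\medskip\noindent\emph{Proof of (iii).} The chain $\xi$ is mixing, so $h+f(\xi)$ is a disorder. Fix $k$. Let $\sigma_n=-1$ if $\xi_n=(k,i)$ with $\langle i\rangle>N_k/2$, and $\sigma_n=1$ otherwise. Spikes of type $k$ occur with frequency $\eps_k/N_k$, and each of them carries two flips. Hence
\[
\bbE[\sigma_1f(\xi_1)]=\frac{2B_k\eps_k}{N_k},\qquad\bbP[\sigma_0\ne\sigma_1]=\frac{2\eps_k}{N_k},\qquad\bbE[\sigma_1h_1]=0,
\]
the last identity by independence. Using $\sigma$ as a trial configuration, we get $G_{h+f(\xi)}(\Gamma)\ge2(B_k-\Gamma)\eps_k/N_k$. For $\Gamma_k:=B_k/2$, this gives
\begin{equation}\label{eq:blow}
\Gamma_k^{\frac1H-1}\,G_{h+f(\xi)}(\Gamma_k)\ge2\Big(\frac b2\Big)^{\frac1H}\eps_kA_k^{\frac1H}\ge2\Big(\frac b2\Big)^{\frac1H}k.
\end{equation}
Since $\Gamma_k\to\infty$, (iii) follows from \eqref{eq:temp}.\qed

\begin{rem}\label{rem:log}
The same construction completes the proof of Theorem~\ref{th:all}. Take $H=\frac12$, $\Lambda(x)=\min(1,x^{-2})$, and let $h$ consist of independent fair signs. Then $q_j=2^{j/2}$, $A_k=m_k$, and $N_k=4^{m_k+1}$ is an admissible choice. The disorder $h+f(\xi)$ is bounded, and its partial sums have variance $n+o(n)$. We have $\Gamma_k=b\,m_k2^{m_k}$, so the first inequality in \eqref{eq:blow} gives
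\[
F_{h+f(\xi)}(\Gamma_k/2)\ge c\,2^{-k}\,\frac{(\log\Gamma_k)^2}{\Gamma_k}
\]
for an absolute constant $c>0$. The sequence $m_k$ may grow as fast as we wish. Hence $(\log J)^2/J$ cannot be replaced in Theorem~\ref{th:all} by any function of smaller order.
\end{rem}

\end{document}
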